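\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uc}{\underline{c}}
\newcommand{\av}{\operatorname{av}}

\title{Sharp total variation rates for the approximation of\\ McKean--Vlasov and Boltzmann type jump equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}
We consider jump equations in $\R^d$ whose coefficients and Poisson intensity depend on the law of the solution, under an ellipticity condition whose strength is measured by a number $\theta\in(0,\infty]$. Qin proved that the Euler scheme converges in total variation with order $1-\varepsilon$ after a time of order $d/(\theta\varepsilon)$. We determine the exact range of rates. Under the same hypotheses, the scheme has every order $\alpha<\min(1,2\theta t)$ at every time $t>0$. If the gradient of the drift is also Lipschitz in time and law, it has order $1$ as soon as $2\theta t>1$. The same exponents hold for the truncated scheme and for the particle system, with no added smoothing. The density is of class $C_b^l$ as soon as $2\theta t>l+d$. Examples show that these exponents and thresholds are optimal, and that order $1$ can fail without the condition on the drift.

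\textbf{Key words:}
McKean--Vlasov equation, Boltzmann equation, Euler scheme, Total variation distance, Malliavin calculus, Particle system

\tableofcontents

\section{Introduction}
This paper is about the $d$-dimensional equation
\begin{equation}\label{main}
X_t=X_0+\int_0^t b(r,X_r,\rho_r)\,dr+\int_0^t\!\!\int_{\R^d\times\R^d}c(r,v,z,X_{r-},\rho_r)\,N_{\rho_r}(dv,dz,dr),\qquad t\le T.
\end{equation}
Here $\rho_r$ is the law of $X_r$, and $N_{\rho_r}$ is a Poisson point measure with intensity $\rho_r(dv)\mu(dz)dr$, independent of $X_0$. Such equations go back to Tanaka's treatment of Maxwell molecules \cite{Ta}. The coefficients are smooth, the jumps are summable, and $\nabla_zc\,(\nabla_zc)^*\ge\uc(z)I_d$ for some function $\uc\ge0$. The amount of noise is measured by
\begin{equation}\label{theta}
\theta=\liminf_{u\to\infty}\frac{\mu\{\uc\ge 1/u\}}{\ln u}\in(0,\infty].
\end{equation}

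Alfonsi and Bally \cite{AB} constructed the solution and showed that the Euler scheme $X^\cP$ on a partition $\cP$ has order $1$ in Wasserstein distance. The work closest to ours is that of Qin \cite{Q}, who proved
\begin{equation}\label{old}
d_{TV}(X^\cP_t,X_t)\le C|\cP|^{1-\varepsilon}\quad\text{for }t>\frac{8d}{\theta}\Big(\frac8\varepsilon+1\Big),
\end{equation}
and that $X_t$ has an $l$ times differentiable density for $t>8d(l+d)/\theta$. (The constant $\theta$ of \cite{Q} is at most ours.) The loss of $\varepsilon$ is typical of the regularization lemmas of \cite{BCP}, and it also appears in the later work \cite{BQ} on invariant measures. When $\theta$ is finite, \eqref{old} gives nothing for small $t$, and the waiting time tends to infinity as $\varepsilon\to0$. Total variation estimates for locally stable noise, in a different setting, are given in \cite{Cl}.

We prove (see \textbf{Theorem \ref{T1}}), under the hypotheses of \cite{Q}, that for every $t>0$
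\begin{equation}\label{new1}
d_{TV}(X^\cP_t,X_t)\le C|\cP|^{\alpha}\quad\text{for all }0<\alpha<\min(1,2\theta t).
\end{equation}
If $\nabla_xb$ is Lipschitz in $(r,\rho)$, we prove that
\begin{equation}\label{new2}
d_{TV}(X^\cP_t,X_t)\le C|\cP|\quad\text{for }t>\frac1{2\theta}.
\end{equation}
In particular, order $1$ holds at all positive times when $\theta=\infty$. We also show that the density belongs to $C_b^l$ for $t>(l+d)/(2\theta)$. Gradual regularization of this kind was studied in \cite{BGJ,BC,Ku,F}. In dimension one, Fournier's theorem \cite{F}, which assumes regularity of the jump kernel, already yields this threshold for kernels of gamma type.

The same exponents hold for the schemes that can be simulated (see \textbf{Theorems \ref{T2}} and \textbf{\ref{T3}}). One keeps the jumps with $|z|\le M$, at a cost $\sqrt{\varepsilon_M}$, and replaces the law by the empirical measure of $N$ particles, at a cost $V_N$. Under the conditions of \eqref{new2}, the law of one particle is within
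\[
C\big(|\cP|+\sqrt{\varepsilon_M}+V_N\big)
\]
of $\rho_t$ in total variation. The corresponding result of \cite{Q} has exponent $1-\varepsilon$, adds a Gaussian variable to each particle at the final time, and requires $V_N$ to be about $(|\cP|+\varepsilon_M)^{(d+5)/4}$ or smaller. Finally, \textbf{Theorem \ref{T4}} shows that \eqref{new1}, \eqref{new2} and the threshold for the density are optimal, including at the endpoints.

\medskip
Let us describe the method. As in \cite{BGJ,BC,Q}, we integrate by parts with respect to the amplitudes of the jumps. We use only a bounded number of jumps at each scale; the idea of using a well-chosen jump appears in \cite{F}. With probability at least $1-\delta^{2\theta t-o(1)}$, there are jumps with $\uc\ge\delta^2$. On that event we show that a perturbation of size $e$ costs $e\,\delta^{-1-o(1)}$ in total variation, and we then sum over $\delta$. Three points are needed.

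First, the homotopy formula of degree theory gives a comparison that is linear in the first-order Sobolev norm of the perturbation. It asks for no second derivative and no non-degeneracy of the scheme, which is why it applies to the particle system. Related bounds for image measures are in \cite{Da,KZ}. Second, the usual Malliavin weight has size $\delta^{-2}$, but its integral along a line is only $\delta^{-1-o(1)}$. We obtain this by polynomial approximation on small cubes, in the manner of Yomdin \cite{Y}. It is the source of the constant $2\theta$. Third, the large weights are controlled by functions of the amplitudes alone, while the Euler error is small because of the jump times. Conditioning on the amplitudes therefore replaces the H\"older inequality that would lose an $\varepsilon$.

Section 2 contains the hypotheses, the results, the examples and a coupling. Section 3 develops the integration by parts argument and proves the upper bounds, using three technical lemmas. Two of these, on Sobolev norms and covariance matrices, are proved in Section 4. The third, on the pathwise error, is proved in the Appendix.

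\section{Main results}
\subsection{Basic notations and the main equation}
We fix $0<t\le T$. We write $W_1$ for the Wasserstein distance of order one, and $d_{TV}(F,G)=\sup_{\|f\|_\infty\le1}|\E f(F)-\E f(G)|$. The space $C_b^l$ consists of the functions with bounded continuous derivatives up to order $l$. We put $B_M=\{|z|\le M\}$ and $\mathbb L=\bigcap_{1\le p<\infty}L^p(\mu)$. The Lebesgue average of $g$ over a set $Q$ is $\av_Qg$. The half-open dyadic cube of side $2^{-n}$ containing $z$ is $Q_n(z)$, and $Q^*(z)$ is the closed cube of side $3$ with the same centre as $Q_0(z)$.

A constant $C$ may depend on $t$, $T$, $d$, the data and the chosen exponents. It never depends on $\cP$, $M$ or $N$. Under Hypothesis 2.1 below, \eqref{main} has a solution whose law is unique \cite{AB}; see also \cite[Section 2.3]{Q}.

\subsection{Hypotheses}
All bounds are uniform in $r,v,x,\rho$.

\smallskip
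\textbf{Hypothesis 2.1 (Regularity)} The law $\rho_0$ has all moments. The drift $b$ is smooth in $x$, with bounded derivatives of every order $\ge1$, and is Lipschitz in $(r,\rho)$. The function $c$ is smooth in $(z,x)$, and for every $k$ its derivatives of order $\le k$ are dominated by a function $\bar c_k(z)$ in $\mathbb L$. There is $\bar c\in\mathbb L$ such that $c$, $\nabla_zc$ and $\nabla_xc$ are bounded by $\bar c(z)$ and are $\bar c(z)$-Lipschitz in $(r,v,\rho)$ for the distance $|r-r'|+|v-v'|+W_1(\rho,\rho')$.

\smallskip
\textbf{Hypothesis 2.2} There is $\breve c\in\mathbb L$ with $\|\nabla_xc\,(I_d+\nabla_xc)^{-1}\|\le\breve c(z)$.

\smallskip
\textbf{Hypothesis 2.3 (Ellipticity)} There is a measurable $\uc\ge0$ with $|(\nabla_zc)^*\zeta|^2\ge\uc(z)|\zeta|^2$ for all $\zeta\in\R^d$.

\smallskip
\textbf{Hypothesis 2.4} $a)$ The number $\theta$ in \eqref{theta} is positive. $b)$ We have $\mu(dz)=h(z)dz$, where $\ln h$ is $C^1$ with bounded gradient.

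\smallskip
These four hypotheses are assumed throughout. They follow from those of \cite{Q}, where $\theta$ is computed with a restriction of $\mu$ and all derivatives of $\ln h$ are bounded. By $b)$, the values of $h$ at points a bounded distance apart are comparable. Hence averaging over cubes of bounded side is bounded on each $L^p(\mu)$. The next hypothesis is needed only for order exactly $1$.

\smallskip
\textbf{Hypothesis 2.5} The gradient $\nabla_xb$ is Lipschitz in $(r,\rho)$.

\begin{remark}
Hypothesis 2.5 is not listed in \cite{Q}, but it is used in the Appendix of that paper, in the estimate of the term $H_1$.
\end{remark}

We call an exponent $\alpha$ \emph{admissible} if $0<\alpha<2\theta t$ and either $\alpha<1$, or $\alpha=1$ and Hypothesis 2.5 holds.

\subsection{The Euler scheme}
Let $\cP=\{0=r_0<r_1<\dots\}$ be a finite partition of $[0,T]$ with mesh $|\cP|$, and let $\tau(r)=r_n$ on $[r_n,r_{n+1})$. The scheme is
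\begin{equation}\label{euler}
X^\cP_s=X_0+\int_0^sb(\tau(r),X^\cP_{\tau(r)},\rho^\cP_{\tau(r)})\,dr+\int_0^s\!\!\int c(\tau(r),v,z,X^\cP_{\tau(r)},\rho^\cP_{\tau(r)})\,N_{\rho^\cP_{\tau(r)}}(dv,dz,dr),
\end{equation}
where $\rho^\cP_s$ is the law of $X^\cP_s$.

\begin{theorem}\label{T1}
$a)$ The law of $X_t$ has a density $p_t$, and $|\E e^{i\langle\xi,X_t\rangle}|\le C|\xi|^{-\gamma}$ for every $0<\gamma<2\theta t$. In particular $p_t\in C^l_b$ when $t>\frac{l+d}{2\theta}$.

$b)$ For every admissible $\alpha$ and every partition $\cP$,
\[
d_{TV}(X^\cP_t,X_t)\le C|\cP|^\alpha .
\]
\end{theorem}

\subsection{The truncated Euler scheme}
For $M\in\mathbb N\cup\{\infty\}$, put $c_M=c\,\one_{B_M}(z)$ and
\[
\varepsilon_M=\int_{|z|>M}\bar c^2\,d\mu+\Big(\int_{|z|>M}\bar c\,d\mu\Big)^2 .
\]
Let $\Delta$ be an independent standard Gaussian vector, and let $0\le a\le\sqrt{T\varepsilon_M}$. Define $X^{\cP,M}$ by \eqref{euler}, with $c_M$ in place of $c$, with $X_0+a\Delta$ in place of $X_0$, and with its own law $\rho^{\cP,M}$ in place of $\rho^\cP$. The choice $a^2=T\int_{|z|>M}\uc\,d\mu$ gives the scheme of \cite{Q}. The choice $a=0$ is also allowed.

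\begin{theorem}\label{T2}
For every admissible $\alpha$, uniformly in $\cP$, $M$ and $a$,
\[
d_{TV}(X^{\cP,M}_t,X_t)\le C(|\cP|+\sqrt{\varepsilon_M})^\alpha .
\]
\end{theorem}

\subsection{The particle system}
Take independent copies $(X_0^l,\Delta^l,\mathcal N^l)$, $1\le l\le N$, of $(X_0,\Delta,\mathcal N)$. Here $\mathcal N$ is an independent Poisson point measure with intensity $dr\,dw\,\mu(dz)$, where $w\in[0,1]$. Put $\hat\rho_r=\frac1N\sum_l\delta_{X^l_{\tau(r)}}$ and
\[
X^l_s=X^l_0+a\Delta^l+\int_0^sb(\tau(r),X^l_{\tau(r)},\hat\rho_r)\,dr+\int_0^s\!\!\int c_M\big(\tau(r),X^{\lceil Nw\rceil}_{\tau(r)},z,X^l_{\tau(r)},\hat\rho_r\big)\,\mathcal N^l(dr,dw,dz).
\]
Let $V_N=N^{-1/2}$ if $d=1$, $V_N=N^{-1/2}\ln(1+N)$ if $d=2$, and $V_N=N^{-1/d}$ if $d\ge3$.

\begin{theorem}\label{T3}
For every admissible $\alpha$, uniformly in $\cP$, $M$, $a$, $N$ and $l$,
\[
d_{TV}(X^l_t,X_t)\le C(|\cP|+\sqrt{\varepsilon_M}+V_N)^\alpha .
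\]
\end{theorem}

The proofs of Theorems \ref{T1}--\ref{T3} are given in Section 3.3.

\subsection{Some examples}
Suppose that $\mu$ is Lebesgue measure. If $\uc$ decays polynomially, or like $e^{-|z|^\sigma}$ with $\sigma<d$, then $\theta=\infty$. If $\uc=e^{-\sigma|z|^d}$, then $\theta=|B_1|/\sigma$. The next theorem shows that the results above are optimal.

\begin{theorem}\label{T4}
Let $0<\theta<\infty$. Each of the following occurs for some equation with this value of $\theta$.

$a)$ The dimension is arbitrary and Hypotheses 2.1--2.5 hold. For the partitions with step $t/n$ and $n$ large,
\[
d_{TV}(X^\cP_t,X_t)\ge C^{-1}\max\big\{|\cP|,\ |\cP|^{2\theta t}\,\big|\ln|\cP|\big|^{\theta t}\big\}.
\]
Moreover $p_t\notin C_b^l$ when $t\le\frac{l+d}{2\theta}$.

$b)$ We have $d=1$ and $t=T=1$, Hypotheses 2.1--2.4 hold, and $\limsup_{|\cP|\to0}d_{TV}(X^\cP_t,X_t)/|\cP|=\infty$.

$c)$ The dimension $d\ge3$ is arbitrary and Hypotheses 2.1--2.5 hold. For $M=\infty$ and every $\cP$, we have $d_{TV}(X^1_t,X_t)\ge C^{-1}V_N$.
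\end{theorem}

\begin{proof}
For $|z|\ge1$ set
\[
c(z)=e^{-|z|}\frac z{|z|},\qquad h(z)=\frac{2\theta}{|S^{d-1}|}\,|z|^{1-d}\Big(1-\frac1{2|z|}\Big).
\]
Extend these smoothly, with $c$ odd and $h$ even and positive. We may take $\uc=|z|^{-2}e^{-2|z|}\one_{|z|\ge1}$, and then \eqref{theta} has the value $\theta$. Let $L_t$ be the sum of the jumps $c(z)$ up to time $t$. Its characteristic function is
\[
\Psi(\xi)=\exp\Big(-t\int(1-\cos\langle\xi,c\rangle)\,d\mu\Big).
\]
For $y\ge e$, split the following integral at $s=\ln y$ and apply the second mean value theorem to the cosine term on $[1,\ln y]$. This gives
\[
\int_1^\infty(1-\cos(ye^{-s}))\Big(1-\frac1{2s}\Big)ds\le\ln y-\tfrac12\ln\ln y+C .
\]
The right side increases with $y$, and the integral is bounded for $0\le y\le e$. In polar coordinates we obtain
\begin{equation}\label{lower}
\Psi(\xi)\ge C^{-1}|\xi|^{-2\theta t}(\ln|\xi|)^{\theta t},\qquad|\xi|\ge e .
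\end{equation}

\textbf{Proof of $a)$:} Take $X_0=0$ and $b=re_1$, where $e_1$ is the first basis vector. Then $X_t=L_t+\frac{t^2}2e_1$ and $X^\cP_t=X_t-\frac{t|\cP|}2e_1$. For $\xi=\frac{2\pi}{t|\cP|}e_1$, the function $\cos\langle\xi,x-\frac{t^2}2e_1\rangle$ has expectations $\Psi(\xi)$ and $-\Psi(\xi)$ under the two laws. For $\sin(x_1-\frac{t^2}2)$, the expectations differ by $\Psi(e_1)\sin(t|\cP|/2)$. With \eqref{lower}, this gives both lower bounds.

Now let $\psi\ge0$ be smooth, nonzero and supported in an annulus. All moments of its Fourier transform vanish. So $p_t\in C^l_b$ implies $\int\Psi(\xi)\psi(\xi/R)\,d\xi=O(R^{-l})$ as $R\to\infty$. By \eqref{lower}, this forces $2\theta t>l+d$.

\textbf{Proof of $b)$:} Take $X_0=0$, $\mathfrak h_j=2^{-j^2}$ and $S_j=[1-2^{1-j},1-2^{-j}]$ for $j\ge1$. Set
\[
b(r,x)=\operatorname{dist}(r,\mathfrak h_j\mathbb Z)\sin(4^jx)\quad\text{for }r\in S_j,\qquad b(1,x)=0 .
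\]
This drift is $1$-Lipschitz in $r$, and each of its $x$-derivatives is bounded. Let $\cP_j$ be the grid of step $\mathfrak h_j$. Obtain $\cP_j'$ from it by replacing the grid points interior to $S_j$ with the midpoints of the steps in $S_j$.

The two schemes agree before $S_j$. Both have zero drift after $S_j$, and the first has zero drift on $S_j$. Writing $Y_j=X_1^{\cP_j}$, we therefore have $X_1^{\cP_j'}=Y_j+D_j$, where
\[
D_j=\frac{\mathfrak h_j}2\int_{1-2^{1-j}+\mathfrak h_j/2}^{1-2^{-j}}\sin\big(4^jX^{\cP_j'}_{\tau(r)}\big)\,dr .
\]
Let $R_j$ be the sum of $|c(z)|$ over the jumps after time $1-2^{1-j}$. Then $\E\min(1,4^jR_j)\le Cj2^{-j}$, and $|X^{\cP_j'}_{\tau(r)}-Y_j|\le R_j+\mathfrak h_j$ on $S_j$. Taylor's formula gives
\[
\E\cos(4^jY_j)-\E\cos(4^j(Y_j+D_j))=2^{j-1}\mathfrak h_j\big(\E\sin^2(4^jY_j)+o(1)\big).
\]
By Theorem \ref{T1} and the Riemann--Lebesgue lemma, $\E\sin^2(4^jY_j)\to\frac12$. So for large $j$ the two schemes, both of mesh $\mathfrak h_j$, are at distance at least $2^j\mathfrak h_j/5$. One of them is at distance at least $2^j\mathfrak h_j/10$ from $X_1$.

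\textbf{Proof of $c)$:} Take $X_0$ standard Gaussian, let $\rho^*_r$ be the law of $X_0+L_r$, and put $b=W_1(\rho,\rho^*_r)e_1$. Then $X_t=X_0+L_t$. Since $\rho_r^*$ has density at most $1$, every measure with $N$ atoms is at $W_1$-distance at least $C^{-1}N^{-1/d}$ from it. So the first coordinate of particle $1$ exceeds that of $X_0+L_t$ by at least $C^{-1}N^{-1/d}$. The latter coordinate has a continuous positive density, and we conclude by testing with $\one_{x_1>0}$.
\end{proof}

\subsection{Preliminaries: coupling}
We treat the three schemes together. The value $N=\infty$ stands for the schemes without particles, for which $V_N=0$ and $\hat\rho_r=\rho^{\cP,M}_{\tau(r)}$. Put
\[
\cE=|\cP|+\sqrt{\varepsilon_M}+V_N .
\]
Since $d_{TV}\le2$, we may assume $\cE\le1$.

Write $(T_i,W_i,Z_i)_{i\ge1}$ for the atoms of $\mathcal N$ with $T_i\le t$. We number them by running through the unit cubes in a fixed order, and at random within each cube. Given $\cZ=\sigma(Z_i,i\ge1)$, the pairs $(T_i,W_i)$ are then independent and uniform. Let $\mathcal A$ be the $\sigma$-algebra of all the other random inputs, which is independent of $\mathcal N$.

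Let $\eta(r,w)$ be a measurable random field, determined by $\mathcal A$, such that $\eta(r,\cdot)$ maps Lebesgue measure on $[0,1]$ to $\rho_r$. Put $\eta_i=\eta(T_i,W_i)$. Given $\mathcal A$, the points $(T_i,\eta_i,Z_i)$ form a Poisson measure with intensity $dr\,\rho_r(dv)\mu(dz)$. Hence the solution of
\begin{equation}\label{x}
x_s=X_0+\int_0^sb(r,x_r,\rho_r)\,dr+\sum_{T_i\le s}c(T_i,\eta_i,Z_i,x_{T_i-},\rho_{T_i})
\end{equation}
has law $\rho_s$. We realize the scheme as
\begin{equation}\label{y}
y_s=X_0+a\Delta+\int_0^sb(\tau(r),y_{\tau(r)},\hat\rho_r)\,dr+\sum_{T_i\le s}c_M(\tau(T_i),\hat\eta_i,Z_i,y_{\tau(T_i)},\hat\rho_{T_i}),
\end{equation}
with the following choices. Optimal couplings can be chosen measurably \cite[Corollary 5.22]{V}.

If $N=\infty$, we let $(\eta(r,\cdot),\hat\eta(r,\cdot))$ represent an optimal $W_1$-coupling of $\rho_r$ and $\hat\rho_r$, as in \cite{AB,Q}. We put $\hat\eta_i=\hat\eta(T_i,W_i)$.

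If $N<\infty$, then $y=X^1$, $(X_0,\Delta,\mathcal N)=(X^1_0,\Delta^1,\mathcal N^1)$ and $\hat\eta_i=X^{\lceil NW_i\rceil}_{\tau(T_i)}$. Let $(\tilde X^l)_{l\le N}$ be the particle system in which the inputs of particle $1$ are replaced by independent copies, and let $\tilde\rho_r$ be its empirical measure at time $\tau(r)$. This system is $\mathcal A$-measurable. We choose $\eta(r,\cdot)$ so that $w\mapsto(\eta(r,w),\tilde X^{\lceil Nw\rceil}_{\tau(r)})$ represents an optimal coupling of $\rho_r$ and $\tilde\rho_r$.

The following estimate is essentially known \cite{AB,Q}.

\begin{lemma}\label{Lw}
We have $\sup_{r\le t}\E W_1(\rho_r,\hat\rho_r)\le C\cE$.
\end{lemma}
\begin{proof}
Let $N<\infty$. For this proof only, we use the coupling of \cite{FM,AB}. Solve \eqref{x} with $(X_0^l,\mathcal N^l)$, taking $\eta(r,\cdot)$ predictable and optimally coupled with $w\mapsto X^{\lceil Nw\rceil}_{\tau(r)}$. The $N$ resulting point measures have deterministic compensators and no common jump times. They are therefore independent Poisson measures, and the solutions $x^l$ are independent copies of $X$.

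Put $u(s)=\frac1N\sum_l\E|x^l_s-X^l_s|$. Since $\E|x^l_r-x^l_{\tau(r)}|\le C|\cP|$, Hypothesis 2.1 gives
\[
u(s)\le C\cE+C\int_0^s\big(u(\tau(r))+\E W_1(\rho_r,\hat\rho_r)\big)\,dr .
\]
By \cite[Theorem 1]{FG}, the empirical measure of $N$ independent samples of a law with bounded third moment is at mean $W_1$-distance at most $CV_N$ from that law. Thus $\E W_1(\rho_r,\hat\rho_r)\le C\cE+u(\tau(r))$, and Gronwall's lemma concludes. For $N=\infty$, the same two inequalities hold with $u(s)=\E|x_s-y_s|$.
\end{proof}

\section{Malliavin calculus}
\subsection{A finite-dimensional integration by parts framework}
The first lemma compares two image measures when only one of the maps is smooth and non-degenerate.

\begin{lemma}\label{Lcomp}
Let $\bQ\subset\R^D$ be a closed cube of side at most $1$, and let $p>D$ and $0<s\le1$. Let $F\in C^2(\bQ;\R^d)$, and let $\psi:\bQ\to[0,1]$ be Lipschitz. Let $U$ be a $D\times d$ matrix function which is $C^1$ and satisfies $\nabla F\,U=I_d$ near the support of $\psi$, with $\|U\|\le1/s$ on that support. Put
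\[
\Lambda=\frac1{|\bQ|}\Big(\int_\bQ\big(|\nabla\psi|+s\psi\|\nabla U\|\big)+\int_{\partial\bQ}\psi\Big).
\]
If $E\in W^{1,p}(\bQ;\R^d)$ and $\av_\bQ(|E|^p+\|\nabla E\|^p)\le e^p$, then for every measurable $f$ with $|f|\le1$,
\[
\big|\av_\bQ\big[(f(F+E)-f(F))\psi\big]\big|\le C\,\frac es\,\Big((\av_\bQ\psi)^{1-1/p}+\Lambda\Big),
\]
where $C$ depends only on $d$, $D$ and $p$.
\end{lemma}

\begin{proof}
It is enough to treat smooth $f$.

\textbf{Step 1} Morrey's inequality gives $\sup|E|\le Ce$. We use the classical Lipschitz truncation \cite{AF}: $E$ is $s$-Lipschitz on the set where the maximal function of $\|\nabla E\|$ is at most $s/C$, and the complement of that set has relative measure at most $C(e/s)^p$. Extend $E$ from this set and project onto a ball. We obtain an $s$-Lipschitz map $\tilde E$ with
\[
\sup|\tilde E|\le Ce,\qquad \av_\bQ\one_{\tilde E\ne E}\le C(e/s)^p,\qquad \av_\bQ\|\nabla\tilde E\|^p\le Ce^p .
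\]
The last bound holds because $\nabla\tilde E=\nabla E$ almost everywhere on $\{\tilde E=E\}$. On the support of $\psi$ we have $\|\nabla\tilde E\,U\|\le1$, so $|\det(I_d+\nabla\tilde E\,U)-1|\le C\|\nabla\tilde E\|/s$. By H\"older's inequality, it remains to prove
\begin{equation}\label{hom}
\big|\av_\bQ\big[\big(f(F+\tilde E)\det(I_d+\nabla\tilde E\,U)-f(F)\big)\psi\big]\big|\le Ce\Lambda/s .
\end{equation}
By mollification we may suppose that $\tilde E$ is smooth.

\textbf{Step 2} Let $H_u=F+u\tilde E$ for $0\le u\le1$, let $\omega=f(y)\,dy_1\wedge\dots\wedge dy_d$, and let $U_1,\dots,U_d$ be the columns of $U$. Then
\[
H_u^*\omega(U_1,\dots,U_d)=f(H_u)\det(I_d+u\nabla\tilde E\,U).
\]
Since $d\omega=0$, Cartan's formula gives $\partial_uH_u^*\omega=d\vartheta_u$, where
\[
\vartheta_u(\xi_1,\dots,\xi_{d-1})=f(H_u)\det(\tilde E,\nabla H_u\xi_1,\dots,\nabla H_u\xi_{d-1}).
\]
With hats denoting omitted arguments,
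\[
d\vartheta_u(U_1,\dots,U_d)=\sum_j(-1)^{j-1}U_j\cdot\nabla\big[\vartheta_u(\dots,\widehat{U_j},\dots)\big]+\sum_{i<j}(-1)^{i+j}\vartheta_u([U_i,U_j],\dots,\widehat{U_i},\dots,\widehat{U_j},\dots).
\]
We have $|\nabla H_uU_j|\le2$, so the functions differentiated in the first sum are bounded by $Ce$. After multiplication by $\psi$, the divergence theorem bounds the average of that sum by $Ce\Lambda/s$.

Each vector $\nabla F\,U_j$ is constant, so $\nabla F\,[U_i,U_j]=0$. Hence $|\nabla H_u[U_i,U_j]|\le s|[U_i,U_j]|\le C\|\nabla U\|$, and the second sum is bounded by $Ce\|\nabla U\|$. Integrating in $u$ gives \eqref{hom}.
\end{proof}

For a $d\times D$ matrix $J$, write $\lambda(J)=\min_{|\zeta|=1}|J^*\zeta|$ and $J^+=J^*(JJ^*)^{-1}$. Thus $\lambda(J)^2$ is the lowest eigenvalue of the covariance matrix $JJ^*$, and $\|J^+\|=1/\lambda(J)$. Let $\phi(u)=\min(1,(u-1)_+)$. The second lemma will bound $\Lambda$.

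\begin{lemma}\label{Lvar}
Let $k\ge3$, $0<\ell\le1$ and $\ell^{k-2}\le s^2\le1$. Let $J$ be a $C^k$ function on $[0,\ell]$ with values in the $d\times D$ matrices, whose derivatives of orders $1,\dots,k$ have norm at most $1/\ell$. Then
\[
\int_0^\ell\Big|\frac d{du}\phi(\lambda(J)/s)\Big|\,du+s\int_0^\ell\one_{\lambda(J)\ge s}\Big\|\frac d{du}J^+\Big\|\,du\le C(d,D,k).
\]
\end{lemma}

\begin{proof}
For a $d\times D$ matrix $P$, put
\[
S(P)=\begin{pmatrix}I_d&P\\-P^*&I_D\end{pmatrix}^{-1}.
\]
This is the inverse of the identity plus a skew matrix, so $\|S(P)\|\le1$. It follows that the first and second differentials of $S$ have norms at most $1$ and $2$.

Let $\tilde J=J/s$, and let $P(u)$ be its Taylor polynomial of degree $k-1$ at $0$. Then
\[
\|(S(\tilde J))'-(S(P))'\|\le\|\tilde J'-P'\|+2\|\tilde J-P\|\,\|\tilde J'\|\le3\ell^{k-2}s^{-2}\le3 .
\]
Each entry of $S(P(u))$ is a rational function of bounded degree with values in $[-1,1]$. It has a bounded number of intervals of monotonicity, and hence bounded variation. Therefore $\int_0^\ell\|(S(\tilde J))'\|\,du\le C$.

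The two left blocks of $S(\tilde J)$ are $S_1=(I_d+\tilde J\tilde J^*)^{-1}$ and $S_2=\tilde J^*S_1$. Since $\|S_1\|=(1+\lambda(J)^2/s^2)^{-1}$, the quantity $\phi(\lambda(J)/s)$ is a Lipschitz function of $S_1$. Where $\lambda(J)\ge s$, we have $\|S_1\|\le\frac12$ and $sJ^+=S_2(I_d-S_1)^{-1}$. So both integrands are bounded by $C\|(S(\tilde J))'\|$.
\end{proof}

\subsection{Malliavin calculus for the jump equations}
We call a random variable \emph{tame} if it has the form
\[
K=C\prod_i(1+A(Z_i)),\qquad 0\le A\in\mathbb L .
\]
Tame variables have all moments, since $\E\prod_i(1+A(Z_i))^p=\exp(t\int((1+A)^p-1)\,d\mu)$. Their sums, products and positive powers are bounded by tame variables, and so is $\sum_iA(Z_i)$. The letter $K$ denotes a tame variable that may change from line to line, with the same uniformity as $C$.

Fix $\alpha\in(0,1]$ with $\alpha<2\theta t$. Choose $\gamma$ and an integer $q\ge1$ such that
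\begin{equation}\label{par}
\alpha<\gamma<\min(2\theta t,3/2),\qquad\alpha(q+5)<\gamma q .
\end{equation}
Then put
\[
k=2q+8,\quad m=k(q+3)(d+2),\quad p=2md+2,\qquad \ell_n=2^{-n},\quad\delta_n=\ell_n^{q},\quad s_n=\ell_n^{q+3}.
\]
Let $\mathcal G_n$ be generated by $\mathcal A$ and all the triples $(T_i,W_i,Q_n(Z_i))$. Given $\mathcal G_n$, the $Z_i$ are independent, with laws $\mu(\,\cdot\mid Q_n(Z_i))$.

For $z=(z_i)$ with $z_i$ in the closure of $Q_0(Z_i)$, let $F(z)$ and $G(z)$ be the values of $x_t$ and $y_t$ when each $Z_i$ is replaced by $z_i$. If $N<\infty$, the whole system $(X^l)$ is recomputed. The random functions $F$ and $G$ are $\mathcal G_0$-measurable.

\begin{lemma}\label{Lsob}
There is a $\mathcal G_0$-measurable tame variable $\kappa$, not depending on $X_0$, with the following properties.

$a)$ The function $F$ is $C^{k+1}$ in any finite set of the $z_i$, and $\nabla_{z_i}F=YB_i$ with $\|Y^{-1}\|\le\kappa$. The matrix $B_i$ depends only on the $z_j$ with $T_j\le T_i$, and $|B_i^*\zeta|\ge\kappa^{-1}\uc(z_i)^{1/2}|\zeta|$.

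$b)$ The matrices $B_i$, the matrices $(\nabla_{z_i}F)_{i\in I}$ with $|I|=m$, and $\nabla_zc$ on each $Q^*(Z_i)$ have norm at most $\kappa$. So do their partial derivatives in $z$ up to order $k$.

Moreover, let $\Phi_{s,u}$ be the flow of \eqref{x}, for $s\le u\le t$. Then $(\nabla\Phi_{s,u})^{-1}$ and each derivative of $\Phi_{s,u}$ of order $\ge1$ are bounded on $\R^d$ by a tame variable.
\end{lemma}

We may assume $\kappa\ge2^{n_0}$, where $n_0\ge1$ is a constant to be fixed below. Say that the index $i$ is \emph{$n$-active} if $Q_n(Z_i)$ meets $\{\uc\ge\delta_n^2\}$. Define
\[
\Omega_n=\{\kappa\le2^n\text{ and there are at least $m$ $n$-active indices}\}.
\]
On $\Omega_n$, let $I_n$ consist of the $m$ smallest $n$-active indices, and put
\[
J_n(z)=(\nabla_{z_i}F(z))_{i\in I_n},\qquad\lambda_n(z)=\lambda(J_n(z)),\qquad\chi_n(z)=\phi(\lambda_n(z)/s_n).
\]
Off $\Omega_n$, put $I_n=\emptyset$ and $\chi_n=0$. Both $\Omega_n$ and $I_n$ are measurable for $\mathcal G_n$ and for $\cZ$. These sets are held fixed when $z$ varies.

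\begin{lemma}\label{Lcov}
On $\Omega_n$, for any fixed values of the $z_j$ with $j\notin I_n$, the set $\{\lambda_n\le3s_n\}$ has relative measure at most $Cs_n^3$ in $\prod_{i\in I_n}Q_n(Z_i)$.
\end{lemma}

For a finite set $I$ of indices, let $\|G-F\|_I$ be the $W^{1,p}$ norm of $(z_i)_{i\in I}\mapsto G(z)-F(z)$ on the interior of $\prod_{i\in I}(Q_0(Z_i)\cap B_M)$, with $z_j=Z_j$ for $j\notin I$. Put $R_M=\sum_i\bar c(Z_i)\one_{|Z_i|>M}$.

\begin{lemma}\label{Lerr}
Let $0<\beta<1$, or let $\beta=1$ if Hypothesis 2.5 holds. Uniformly over all $I$ with $1\le|I|\le2m$,
\[
\E\big[\|G-F\|_I\,\big|\,\cZ\big]\le K(\cE^\beta+R_M).
\]
\end{lemma}

These three lemmas are proved in Section 4.1, Section 4.2 and the Appendix. The next proposition is the main step.

\begin{proposition}\label{Pmain}
Let $G$ be any $\mathcal G_0$-measurable random function of $z$, and let $\epsilon\ge0$. Suppose that $\E[\|G-F\|_I\mid\cZ]\le K(\epsilon+R_M)$ whenever $1\le|I|\le2m$. Then
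\[
d_{TV}(F(Z),G(Z))\le C(\epsilon+\sqrt{\varepsilon_M})^\alpha .
\]
The constant depends on $G$ only through $K$, and does not depend on $X_0$.
\end{proposition}

\begin{proof}
Fix $f$ with $|f|\le1$.

\textbf{Step 1 (partition of unity)} For $n\ge1$ put
\[
\Gamma_n=\one\big\{\#\{i:\uc(Z_i)\ge\delta_{n-1}^2\}<m\big\}+s_n^{3/2}.
\]
The number in this indicator is Poisson with mean $t\mu\{\uc\ge\delta_{n-1}^2\}$. By \eqref{theta}, for any $\gamma'<2\theta t$ this mean is at least $\gamma'\ln(1/\delta_n)$ when $n$ is large. H\"older's inequality and \eqref{par} then give
\begin{equation}\label{Gam}
\E[K\Gamma_n]\le C\delta_n^\gamma\qquad\text{for every tame }K .
\end{equation}
Since $\one_{\kappa>2^{n-1}}\le(2\kappa\ell_n)^{3(q+3)/2}$, we also have
\begin{equation}\label{Om}
\one_{\Omega_{n-1}^c}+s_n^{3/2}\le K\Gamma_n .
\end{equation}
Put $\pi_n=\chi_n\prod_{j<n}(1-\chi_j)$. By \eqref{Gam}, \eqref{Om} and Lemma \ref{Lcov}, $\E(1-\chi_n(Z))\to0$. Hence $\sum_{n\ge1}\pi_n(Z)=1$ almost surely.

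\textbf{Step 2 (cubes that leave $B_M$)} Let $g_n(z)$ be the average of $\bar c\,\one_{B_M^c}$ over the cube of centre $z$ and side $8\ell_n$. Then
\begin{equation}\label{gn}
\|g_n\|_{L^1(\mu)}+\|g_n\|_{L^2(\mu)}\le C\sqrt{\varepsilon_M}.
\end{equation}
Let $O_n\in\mathcal G_n$ be the event that $Q_j(Z_i)\not\subset B_M$ for some $j\in\{n-1,n\}$ and some $i\in I_j$. On $O_n$, there is a cube $Q'$ of side $\ell_j$ which lies outside $B_M$ and has a vertex in $Q_j(Z_i)$.

Fix the other arguments of $c$. Let $P$ be the Taylor polynomial of degree $k-1$ of $\nabla_zc$ at a point $z^0\in Q_j(Z_i)$ with $\uc(z^0)\ge\delta_j^2$. Norms on polynomials of bounded degree are equivalent, and $\kappa\le1/\ell_j$. So
\[
\delta_j\le\|P(z^0)\|\le C\av_{Q'}\|P\|\le Cg_n(Z_i)+C\ell_j^{k-1}.
\]
We fix $n_0$ so that the last term is at most $\delta_j/2$ for all $j\ge n_0$. This gives
\begin{equation}\label{On}
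\delta_n\one_{O_n}\le C\sum_ig_n(Z_i).
\end{equation}

\textbf{Step 3 (one scale)} We work on $\Omega_n$. Put $I=I_n\cup I_{n-1}$, and condition on $\mathcal G_n$ and on the $Z_j$ with $j\notin I$. Denote the conditional expectation by $\E_n$. The remaining variables live in the cube $\bQ=\prod_{i\in I}Q_n(Z_i)$, of dimension at most $2md$. By Hypothesis 2.4 $b)$, their density with respect to normalized Lebesgue measure is $C_1g$, where $C_1\le C$, $0\le g\le1$ and $|\nabla g|\le C$. Put $\psi=\pi_ng$.

Consider the segments that cross $\bQ$ parallel to a given coordinate axis. We claim that the proportion of these segments on which $\pi_n$ is not identically zero is at most
\begin{equation}\label{prop}
C\big(\one_{\Omega_{n-1}^c}+s_n^2\big).
\end{equation}
Only the case of $\Omega_{n-1}$ needs proof. There, such a segment contains a point with $\chi_{n-1}<1$, that is, with $\lambda_{n-1}<2s_{n-1}$. The function $\lambda_{n-1}$ is $\ell_n^{-1}$-Lipschitz on the segment. So $\lambda_{n-1}\le3s_{n-1}$ on a proportion at least $s_n$ of the segment. By Lemma \ref{Lcov}, this inequality holds on a proportion at most $Cs_n^3$ of $\bQ$; passing from level $n-1$ to level $n$ costs only a factor $2^{md}$. The claim follows, and \eqref{prop} also bounds $\av_\bQ\psi$.

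Let $U$ be $J_n^+$, completed by zero rows for the indices in $I\setminus I_n$. On each segment we apply Lemma \ref{Lvar}, with $\ell=\ell_n$, to every pair $(J_j,s_j)$ with $j\le n$ for which $\Omega_j$ occurs. It shows that the integral of $|\partial\psi|+s_n\psi\|\partial U\|$ along the segment is at most $Cn$. Segments on which $\pi_n$ vanishes contribute nothing, either to this integral or to the boundary term. Therefore, with $s=s_n$ in Lemma \ref{Lcomp},
\[
\Lambda\le Cn\ell_n^{-1}\big(\one_{\Omega_{n-1}^c}+s_n^2\big).
\]
Off $O_n$, that lemma applies to $E=G-F$ with $e=C\ell_n^{-1}\|G-F\|_I$, because $|\bQ|^{-1/p}\le\ell_n^{-1}$. We also have the trivial bound $2\E_n\pi_n$, which we combine with \eqref{On} on $O_n$. Put
\[
e_n=\one_{\Omega_n}\Big(\|G-F\|_I+\sum_ig_n(Z_i)\Big).
\]
Using $p\ge4$ and \eqref{Om}, we obtain in all cases
\begin{equation}\label{scale}
\big|\E_n\big[(f(G)-f(F))\pi_n\big]\big|\le nK\Gamma_n\min(1,\ell_n^{-q-5}e_n)\le n\,\ell_n^{-\alpha(q+5)}K\Gamma_ne_n^\alpha .
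\end{equation}

\textbf{Step 4 (summation)} The variable $K\Gamma_n$ and the set $I$ are $\cZ$-measurable. The assumption therefore gives
\[
\E[K\Gamma_ne_n]\le\E\Big[K\Gamma_n\Big(\epsilon+\sum_i(\bar c\,\one_{B_M^c}+g_n)(Z_i)\Big)\Big].
\]
Adding an atom at $z$ multiplies $K$ by $1+A(z)$ and does not increase $\Gamma_n$. So the Mecke formula \cite[Theorem 4.1]{LP} gives, for any $g\ge0$,
\[
\E\Big[K\Gamma_n\sum_ig(Z_i)\Big]\le t\,\E[K\Gamma_n]\int g\,(1+A)\,d\mu\le C\delta_n^\gamma\big(\|g\|_{L^1(\mu)}+\|g\|_{L^2(\mu)}\big).
\]
With \eqref{Gam} and \eqref{gn}, we get $\E[K\Gamma_ne_n]\le C\delta_n^\gamma(\epsilon+\sqrt{\varepsilon_M})$. Jensen's inequality for the weight $K\Gamma_n$ then gives $\E[K\Gamma_ne_n^\alpha]\le C\delta_n^\gamma(\epsilon+\sqrt{\varepsilon_M})^\alpha$. Summing \eqref{scale} over $n$,
\[
|\E f(G)-\E f(F)|\le C(\epsilon+\sqrt{\varepsilon_M})^\alpha\sum_{n\ge1}n\,2^{-n(\gamma q-\alpha(q+5))}.
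\]
The series converges by \eqref{par}.
\end{proof}

\subsection{Proofs of Theorems \ref{T1}--\ref{T3}}
\begin{proof}[Proofs of Theorem \ref{T1} $b)$, Theorem \ref{T2} and Theorem \ref{T3}]
Lemma \ref{Lerr} and Proposition \ref{Pmain} give $d_{TV}(x_t,y_t)\le C\cE^{\alpha\beta}$. Every admissible exponent below $1$ is a product $\alpha\beta$ with $\alpha<\min(1,2\theta t)$ and $\beta<1$. If $1$ is admissible, take $\alpha=\beta=1$. The particles all have the same law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} $a)$]
Take $\eta$ deterministic in \eqref{x}, and let $P_{s,u}$ be the Markov kernel of the flow $\Phi_{s,u}$. Let $\gamma<\gamma'<2\theta t$. Choose an integer $n\ge\gamma'$, and put $\alpha=\gamma'/n$ and $t_j=jt/n$. Then $\alpha\le1$ and $\alpha<2\theta t/n$.

Apply Proposition \ref{Pmain} on the interval $(t_{j-1},t_j]$, with $M=\infty$, a deterministic starting point, and $G=F+y$. It shows that translating $P_{t_{j-1},t_j}(x,\cdot)$ by $y$ changes it by at most $C|y|^\alpha$ in total variation, uniformly in $x$. Let $\varphi_r$ be the Gaussian density with covariance $r^2I_d$, where $0<r\le1$. For every finite signed measure $\nu$ we obtain
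\[
\|\nu P_{t_{j-1},t_j}-(\nu P_{t_{j-1},t_j})*\varphi_r\|_{TV}\le Cr^\alpha\|\nu\|_{TV}.
\]
In particular $\rho_t*\varphi_r\to\rho_t$ in total variation, so $\rho_t$ has a density.

Now define $\nu_0=\rho_0$, $g_j=(\nu_{j-1}P_{t_{j-1},t_j})*\varphi_r$ and $\nu_j=\nu_{j-1}P_{t_{j-1},t_j}-g_j$. For every $l$,
\[
\rho_t=\nu_n+\sum_{j=1}^ng_jP_{t_j,t},\qquad\|\nu_n\|_{TV}\le Cr^{\gamma'},\qquad\|g_j\|_{W^{l,1}}\le C_lr^{-l}.
\]
By Lemma \ref{Lsob}, the phase $\langle\xi,\Phi_{t_j,t}(x)\rangle$ has gradient at least $|\xi|/K$ in norm. Its derivatives of orders $1,\dots,l+1$ are at most $K|\xi|$. Integrating by parts $l$ times,
\[
\Big|\int e^{i\langle\xi,\Phi_{t_j,t}(x)\rangle}g_j(x)\,dx\Big|\le K|\xi|^{-l}\|g_j\|_{W^{l,1}} .
\]
Hence $|\E e^{i\langle\xi,X_t\rangle}|\le Cr^{\gamma'}+C_l(r|\xi|)^{-l}$. For $|\xi|\ge1$, take $r=|\xi|^{-\gamma/\gamma'}$ and $l$ large. This gives the stated decay, and Fourier inversion gives the regularity of $p_t$.
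\end{proof}

\section{Proofs}
\subsection{Sobolev norms}
We first make the bounds on $c$ locally uniform in $z$.

\begin{lemma}\label{Lloc}
For every $k\ge2$ there is $A\in\mathbb L$, constant on unit cubes, with the following property. On $Q^*(z)$, all derivatives of $c$ in $(z,x)$ of orders $0,\dots,k$ are bounded by $A(z)$, and $\|(I_d+\nabla_xc)^{-1}\|\le1+A(z)$.
\end{lemma}
\begin{proof}
The embedding $W^{d,1}(Q^*)\subset L^\infty(Q^*)$ bounds the derivatives by $A_0(z)=C\int_{Q^*(z)}\bar c_{k+d}$, and $A_0\in\mathbb L$. If $A_0\le\frac12$, the inverse has norm at most $1+2A_0$.

Suppose that $A_0>\frac12$, and let $u$ be the least singular value of $I_d+\nabla_xc$ at some point of $Q^*(z)$. If $u\ge\frac14$, then $1/u\le1+6A_0$. Otherwise, that singular value is at most $2u$ on a subset of $Q^*(z)$ of volume at least $C^{-1}(u/A_0)^d$. On this subset, Hypothesis 2.2 gives $\breve c\ge\frac1{2u}-1\ge\frac1{4u}$. Hence $1/u\le CA_0^d\int_{Q^*(z)}\breve c^{\,d+1}$. We may therefore take $A=6A_0+CA_0^d\int_{Q^*(z)}\breve c^{\,d+1}$, which belongs to $\mathbb L$.
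\end{proof}

\begin{proof}[Proof of Lemma \ref{Lsob}]
Take $A$ from Lemma \ref{Lloc} with order $k+2$. Since $\sum_iA(Z_i)<\infty$, equation \eqref{x} can be solved path by path.

First keep only finitely many atoms. The solution is then a finite composition of smooth maps. Each of its derivatives, with respect to the starting point or the $z_i$, solves a linear equation with coefficients $\nabla_xb$ and $\nabla_xc$. The source term is bounded by $C(1+\sum_iA(Z_i))$ times a polynomial in the derivatives of lower positive order. The Gronwall factor of this equation is at most $e^{Ct}\prod_i(1+A(Z_i))$. By induction, the derivatives of orders $1,\dots,k+2$ are bounded by a tame variable. The tangent flow $Y_s$ also satisfies $\|Y_s^{-1}\|\le e^{Ct}\prod_i(1+A(Z_i))$.

As more atoms are kept, the solutions converge uniformly, again by Gronwall's lemma. By the Arzel\`a--Ascoli theorem, the derivatives up to order $k+1$ converge as well, and the bounds persist. The chain rule gives
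\[
\nabla_{z_i}F=Y_tB_i,\qquad B_i=Y_{T_i}^{-1}\,\nabla_zc(T_i,\eta_i,z_i,x_{T_i-},\rho_{T_i}).
\]
Statements $a)$ and $b)$ follow from these bounds and Hypothesis 2.3. The variable $\kappa$ is $\mathcal G_0$-measurable because $A$ is constant on unit cubes. The same argument applies to $\Phi_{s,u}$, with any value of $k$.
\end{proof}

\subsection{Covariance matrices}
We use the Remez inequality of Brudnyi and Ganzburg \cite{BG}. If $P\neq0$ is a polynomial of degree at most $k$ on a cube $Q\subset\R^d$, then for $0<u\le1$ the set $\{|P|\le u\sup_Q|P|\}$ has relative measure at most $4d\,u^{1/k}$ in $Q$.

\begin{proof}[Proof of Lemma \ref{Lcov}]
Write $\ell=\ell_n$, so that $\kappa\le1/\ell$. If $\lambda_n\le3s_n$, Lemma \ref{Lsob} $a)$ provides a unit vector $\zeta$ with $|B_i^*\zeta|\le3\kappa s_n$ for all $i\in I_n$. Fix an $s_n$-net of the unit sphere with at most $Cs_n^{1-d}$ points. For some $\zeta$ in this net we then have
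\begin{equation}\label{small}
|B_i^*\zeta|\le4\ell^{q+2}\qquad\text{for all }i\in I_n .
\end{equation}

Fix $\zeta$, an index $i\in I_n$, and the variables attached to earlier jump times. Since $i$ is $n$-active, there is a point $z^0\in Q_n(Z_i)$ at which $|B_i^*\zeta|\ge\ell^{q+1}$. Let $g(z_i)$ be the component of $B_i^*\zeta$ in the direction that this vector has at $z^0$. Let $P$ be the Taylor polynomial of $g$ of degree $k-1$ at $z^0$. On $Q_n(Z_i)$ we have $\sup|P|\ge\ell^{q+1}$ and $|g-P|\le C\ell^{k-1}\le C\ell^{q+2}$. So the $i$-th inequality in \eqref{small} implies $|P|\le C\ell\sup|P|$. By the Remez inequality, it holds on a proportion at most $C\ell^{1/k}$ of $Q_n(Z_i)$.

Integrate the $m$ variables in decreasing order of their jump times. For each $\zeta$, the set \eqref{small} has relative measure at most $C\ell^{m/k}=Cs_n^{d+2}$. Summing over the net gives $Cs_n^3$.
\end{proof}

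\section{Appendix}
We prove Lemma \ref{Lerr}. Fix $I$ and an integer $u\ge1$. Let $\mathcal D_u$ be the set of points $z$, in the domain defining $\|\cdot\|_I$, with $\bar c(z_i)\le u$ for all $i\in I$. Take $A$ from Lemma \ref{Lloc} with order $2$, and put
\[
A_j=A(Z_j)+\bar c(Z_j)+u\one_{j\in I},\qquad H(dr)=dr+\sum_jA_j\delta_{T_j}(dr).
\]
We write $K_u$ for any bound of the form $u^CK$. Both $H((0,t])$ and the Gronwall factor $e^{Ct}\prod_j(1+CA_j)$ are at most $K_u$. A \emph{line} means a segment of the domain, through a point of $\mathcal D_u$, along which one coordinate of one variable $z_i$ varies.

\medskip
\textbf{Step 1 (the measure and the partners)} We construct random variables $\epsilon(r)$ and $\epsilon_j$, not depending on $z$, with the following properties.
\begin{itemize}
\item[$i)$] On $\mathcal D_u$, we have $|\cP|+W_1(\rho_r,\hat\rho_r)\le\epsilon(r)$ and $|\cP|+W_1(\rho_{T_j},\hat\rho_{T_j})+|\eta_j-\hat\eta_j|\le\epsilon_j$.
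\item[$ii)$] On every line, $\hat\rho_r$ is $\epsilon(r)$-Lipschitz and the pair $(\hat\rho_{T_j},\hat\eta_j)$ is $\epsilon_j$-Lipschitz.
\item[$iii)$] We have $\E[\epsilon(r)\mid\cZ]+\E[\epsilon_j\mid\cZ]\le K_u\cE$.
\end{itemize}
If $N=\infty$, then $\hat\rho_r$ and $\hat\eta_j$ do not depend on $z$. We take the left sides in $i)$, and $iii)$ follows from Lemma \ref{Lw}.

Let $N<\infty$. Put
\[
\Theta=|X_0^1-\tilde X^1_0|+a|\Delta^1-\tilde\Delta^1|+\sum_jA_j+\sum_j\bar c(\tilde Z_j),
\]
where the tildes denote the resampled inputs of particle $1$. Give the $j$-th atom of $\mathcal N^1$ the weight $A_j$. Give an atom $(T,W,Z)$ of any other $\mathcal N^l$ the weight $\bar c(Z)$. Set $D^1_0=\Theta$ and $D^l_0=0$ for $l\ge2$. With $\bar D_n=\frac1N\sum_lD^l_n$, define for $r_{n+1}\le t$
\[
D^l_{n+1}=D^l_n+C(r_{n+1}-r_n)(D^l_n+\bar D_n)+\sum(\text{weight})\big(D^l_n+D^{\lceil NW\rceil}_n+\bar D_n\big).
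\]
The sum runs over the atoms of $\mathcal N^l$ with time in $(r_n,r_{n+1}]$.

By Hypothesis 2.1 and induction on $n$, the variable $D_n^l$ bounds $|X^l_{r_n}-\tilde X^l_{r_n}|$ on $\mathcal D_u$. It also bounds the Lipschitz constant of $X^l_{r_n}$ on every line. Indeed, when $z_i$ varies, the other arguments of the $i$-th jump stay fixed, so that jump contributes at most $A_i$ to the Lipschitz constant, and $A_i$ is included in $\Theta$.

Let $\mathcal T$ be generated by $\Theta$ and all the pairs $(T_j,Z_j)$, and put $\Sigma_n=\E[\sum_lD^l_n\mid\mathcal T]$. Given $\mathcal T$, the marks $W_j$ of a step and the atoms of the other particles in that step are independent of the earlier steps. Hence
\[
\Sigma_{n+1}\le\Sigma_n\Big(1+C(r_{n+1}-r_n)+3\sum_{r_n<T_j\le r_{n+1}}A_j\Big),
\]
so $\Sigma_n\le K_u\Theta$. For $\tau(r)=r_n$, and for $\tau(T_j)=r_n$ respectively, define
\[
\epsilon(r)=|\cP|+W_1(\rho_r,\tilde\rho_r)+\bar D_n,\qquad
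\epsilon_j=\epsilon(T_j)+\big|\eta_j-\tilde X^{\lceil NW_j\rceil}_{r_n}\big|+D_n^{\lceil NW_j\rceil}.
\]
Then $i)$ and $ii)$ hold. Given $\mathcal T$, both $\bar D_n$ and $D_n^{\lceil NW_j\rceil}$ have mean $\Sigma_n/N$. We have $\E[\Theta\mid\cZ]\le K_u$ and $1/N\le CV_N$. The system $(\tilde X^l)$ is independent of $\mathcal N^1$ and satisfies Lemma \ref{Lw}. With the choice of $\eta$, this proves $iii)$.

\medskip
\textbf{Step 2 (pathwise comparison)} Put $\omega(r)=H((\tau(r),r))$ and
\[
S=\int_0^t\big(\epsilon(r)+\epsilon(r)^\beta\big)\,dr+\sum_jA_j\epsilon_j+(1+|X_0|)\int_0^t\omega\,dH+a|\Delta|+R_M .
\]
We have
\[
\int_0^t\omega\,dH\le|\cP|\Big(t+2\sum_jA_j\Big)+\sum_{j\ne j'}A_jA_{j'}\one_{|T_j-T_{j'}|\le|\cP|}.
\]
The $A_j$ are $\cZ$-measurable, and given $\cZ$ the times are independent and uniform. With $iii)$, this gives
\begin{equation}\label{ES}
\E[S\mid\cZ]\le K_u(\cE^\beta+R_M).
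\end{equation}

Fix $z\in\mathcal D_u$. The drift has linear growth, so $|x_{r-}-x_{\tau(r)}|\le K_u(1+|X_0|)\omega(r)$. Subtracting \eqref{y} from \eqref{x} and using $i)$, we get
\[
|x_s-y_s|\le K_uS+C\int_0^s|x_{\tau(r)}-y_{\tau(r)}|\,dH(r).
\]
The discrete Gronwall lemma yields $\sup_{s\le t}|x_s-y_s|\le K_uS$.

We turn to derivatives along a line on which $z_i$ varies. By $ii)$, $y$ is Lipschitz along the line, so its values at the grid times and at $t$ are differentiable almost everywhere. Take a point of $\mathcal D_u$ where they are, and denote the derivatives by $\dot x$ and $\dot y$. Then
\[
\dot x_s=\one_{T_i\le s}\,\partial_zc(T_i,\eta_i,z_i,x_{T_i-},\rho_{T_i})+\int_0^s\nabla_xb\;\dot x_r\,dr+\sum_{T_j\le s}\nabla_xc\;\dot x_{T_j-},
\]
where the coefficients are evaluated as in \eqref{x}. Consequently $|\dot x_r|\le K_u$ and $|\dot x_{r-}-\dot x_{\tau(r)}|\le K_u\omega(r)$.

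At the grid times and at $t$, the derivative $\dot y$ satisfies the same relation, with the coefficients evaluated as in \eqref{y} and with $\dot y_{\tau(\cdot)}$ on the right. There is in addition a remainder, coming from the variation of $\hat\rho$ and of the $\hat\eta_j$. By $ii)$, it is at most $CS$. The source terms of the two relations differ by at most
\[
A_i\big(\epsilon_i+|x_{T_i-}-y_{\tau(T_i)}|\big)\le K_uS .
\]
The jump coefficients differ by at most
\[
A_j\big(\epsilon_j+|x_{T_j-}-y_{\tau(T_j)}|\big)+\bar c(Z_j)\one_{|Z_j|>M},
\]
and the drift coefficients by at most $C(\epsilon(r)^\beta+|x_r-y_{\tau(r)}|)$. For $\beta=1$, this last bound is Hypothesis 2.5. For $\beta<1$, it follows from the Landau--Kolmogorov inequality $\|\nabla g\|_\infty\le C\|g\|_\infty^{1-1/n}\|\nabla^ng\|_\infty^{1/n}$, applied with $n$ large to $g=b(r,\cdot,\rho_r)-b(\tau(r),\cdot,\hat\rho_r)$, together with the boundedness of $\nabla g$.

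Subtracting the two relations, we obtain at the grid times and at $t$
\[
|\dot x_s-\dot y_s|\le K_uS+C\int_0^s|\dot x_{\tau(r)}-\dot y_{\tau(r)}|\,dH(r).
\]
Another application of Gronwall's lemma gives
\begin{equation}\label{pw}
|G-F|+\|\nabla(G-F)\|\le K_uS\qquad\text{almost everywhere on }\mathcal D_u ,
\end{equation}
where $\nabla$ acts on $(z_i)_{i\in I}$.

\medskip
\textbf{Step 3 (integration)} The sets $\mathcal D_u$ exhaust the domain, so $G-F$ is Lipschitz on every segment of it parallel to an axis. For any $R\ge1$, the function $z\mapsto\int_{Q_0(z)}\bar c^R$ belongs to $\mathbb L$. By Chebyshev's inequality, $\mathcal D_u\setminus\mathcal D_{u-1}$ therefore has volume at most $Ku^{-R}$, where $\mathcal D_0=\emptyset$. Combining \eqref{ES} and \eqref{pw}, we find
\[
\E\big[\|G-F\|_I\,\big|\,\cZ\big]\le K(\cE^\beta+R_M)\sum_{u\ge1}u^{C-R/p}.
\]
The exponent $C$ does not depend on $R$, so the series converges for $R$ large. This proves Lemma \ref{Lerr}. \qed

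\end{document}
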